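# Onsager–Machlup functionals beyond product measures

Claude

*Autonomous unpublished manuscript*

### Associated Gaussian mixtures on Banach spaces

**Abstract.** We prove that the Onsager–Machlup functional exists, on the whole space and for every norm, for a class of measures on separable Banach spaces that need have no product structure. The class contains all symmetric stable measures, fields driven by Lévy noise of type G, random series with Gaussian scale mixture coefficients over arbitrary dictionaries, and many Markov random field priors. It is closed under linear maps and weak limits. The functional is a monotone limit of finite-dimensional negative log-densities and has a metric-free description. We deduce that strong maximum a posteriori estimators exist, are exactly the minimisers of the posterior functional, and are stable under consistent linear discretisation. As applications, we show that these estimators ignore the jumps of a Lévy-driven prior, and that a redundant Laplace series has a smooth Onsager–Machlup functional rather than an $\ell^1$ norm.

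**Keywords.** Bayesian inverse problems • FKG inequality • Γ-convergence • maximum a posteriori estimation • Onsager–Machlup functional • stable measures

**2020 Mathematics Subject Classification.** 60B11 • 28C20 • 60E07 • 60E15 • 49J45 • 62F15

## 1 Introduction

A maximum a posteriori (MAP) estimator is meant to be a most likely point of a posterior measure. An infinite-dimensional space $X$ has no Lebesgue measure, and hence offers no density to maximise, so one compares the masses of small balls instead. The Onsager–Machlup (OM) functional of a measure $\mu$ records the limits of the ratios $\mu(B_r(x))/\mu(B_r(y))$ as $r\searrow0$. It takes the place of a negative log-density.

Ayanbayev et al. (2022a) reduced the convergence of MAP estimators to equicoercivity and Γ-convergence of the OM functionals of the priors. To use this theory, one must first show that these functionals exist. Ayanbayev et al. (2022b) did so for certain product measures on weighted $\ell^p$ spaces, including Cauchy measures and Besov-$p$ measures with $1\le p\le2$. Their proof integrates out one coordinate at a time, so it needs independent coordinates and a norm adapted to them.

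Many non-Gaussian priors have no such coordinates. Examples are general stable measures, solutions of linear equations driven by Lévy noise, series over redundant frames, and limits of Markov random fields. For these there is often not even a formal negative log-density to aim for. This paper treats all of them as members of one class, the *associated Gaussian mixtures*.

Our first main result, Theorem 4.3, states that every such measure $\mu$ on a separable Banach space satisfies, for every $h\in X$,
$$
\lim_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(0))}=\inf_{A=-A}\frac{\mu(A+h)}{\mu(A)}=e^{-I_\mu(h)}. \tag{1.1}
$$
The infimum runs over symmetric Borel sets of positive measure, so it does not involve the norm. The functional $I_\mu$ is the supremum of the normalised negative log-densities of noisy finite-dimensional observations of $\mu$.

Our second main result is the resulting theory of MAP estimators. Under mild assumptions on the potential $\Phi$, strong MAP estimators exist and are precisely the minimisers of $\Phi+I_\mu$ (Theorem 4.8). They converge under consistent linear discretisation of the prior (Theorem 4.9).

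We then identify $I_\mu$ in two cases where the answer differs from what finite-dimensional approximations suggest.

(a) For a field driven by Lévy white noise of type G, $I_\mu$ is the Cameron–Martin functional of the Gaussian part alone. With a pure-jump prior, such as the Cauchy process, the MAP estimator is zero whatever the data (Corollary 4.11).

(b) For a Laplace series over a uniformly redundant dictionary, $I_\mu$ is finite on a Hilbert space and has a Lipschitz gradient there. It is not the $\ell^1$ synthesis norm (Theorem 4.13).

The main difficulty is that conditioning a Gaussian mixture on a shrinking ball changes the law of its random covariance, in a way that depends on the norm. We do not try to compute this law. Instead, two correlation inequalities trap the ratio of ball masses between quantities that do not depend on the shape of the ball.

Section 2 reviews earlier work and Section 3 fixes notation. Section 4 contains the main results and applications, and Section 5 gives some open questions. Appendix A states the classical results that we use, and Appendix B contains the remaining proofs.

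## 2 Overview of related work

The OM functional of a Gaussian measure is classical (Bogachev, 1998, Section 4.7). Dashti et al. (2013) introduced strong MAP estimators and Helin and Burger (2015) introduced weak ones. For Gaussian priors, existence of strong MAP estimators was proved on $\ell^p$, with diagonal covariance, by Klebanov and Wacker (2023), and on all separable Banach spaces by Lambley (2023). Theorem 4.8 contains Lambley's existence and characterisation result, and follows his use of asymptotically maximising centres.

Agapiou et al. (2018) treated Besov-1 priors, and Ayanbayev et al. (2022b) treated the product measures mentioned above. Lambley et al. (2026) recently computed the OM functional of the angular central Gaussian measure and found it to be degenerate. We know of no earlier existence theorem for general stable measures or for redundant series.

Tube probabilities for real-valued processes with jumps were studied by Bardina et al. (2002), Shmileva (2008) and Chao and Duan (2019). Corollary 4.11 concerns fields in any dimension and balls of any norm. Priors of this kind are used by Bolin (2014) and Markkanen et al. (2019). Lassas and Siltanen (2004) showed, for total variation priors, that MAP estimators and priors can behave inconsistently under mesh refinement.

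Our tools come from elsewhere. Gaussian mixture representations were applied to stable measures of small balls by Lewandowski et al. (1992), to gradient fields by Biskup and Kotecký (2007), and to geometric inequalities by Eskenazis et al. (2018). Buchholz (2021) observed that the determinant weights arising in such representations satisfy the FKG condition. Sellke (2024) combined this with Gaussian correlation inequalities, and his log-supermodular mixtures are the closest precursor of our class. The first inequality in Lemma 4.2(a) has the form of an inequality of Regev and Stephens-Davidowitz (2017) for lattice Gaussians, which Aizenman et al. (2021) applied to annealed Gaussian interactions. What we add is Lemma 4.2(b), the matching of the two bounds as the radius vanishes, and the consequences of that matching.

## 3 Preliminaries and notation

Throughout, $X$ is a separable real Banach space with dual $X^*$, and $B_r(x)$ is the open ball of radius $r$ about $x$. The set of Borel probability measures on $X$ is $\mathcal P(X)$. We write $T_\#\mu$ for a push-forward and $\mu_h:=\mu(\,\cdot-h)$ for a shift. The Euclidean norm is $|\cdot|$. Positive semi-definite matrices carry the Loewner order.

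**Definition 3.1.** A function $I\colon X\to(-\infty,\infty]$ is an **(extended) OM functional** for $\mu\in\mathcal P(X)$ if $E:=\{I<\infty\}$ is a non-empty subset of $\operatorname{supp}\mu$ and
$$
\lim_{r\searrow0}\frac{\mu(B_r(x))}{\mu(B_r(y))}=e^{I(y)-I(x)}\qquad\text{for all }x\in X,\ y\in E .
$$
The case $x\notin E$ is property $M(\mu,E)$ of Ayanbayev et al. (2022a).

A point $x\in\operatorname{supp}\mu$ is a **strong mode** if $\mu(B_r(x))/\sup_z\mu(B_r(z))\to1$ as $r\searrow0$. It is a **weak mode** if $\limsup_{r\searrow0}\mu(B_r(z))/\mu(B_r(x))\le1$ for every $z\in X$. Modes of a posterior are called MAP estimators.

Functionals $I_n$ are **equicoercive** if, for each $t$, the sets $\{I_n\le t\}$ lie in a common compact set. They **Γ-converge** to $I$ if $\liminf_nI_n(x_n)\ge I(x)$ whenever $x_n\to x$, and each $x$ has a recovery sequence $x_n\to x$ with $\limsup_nI_n(x_n)\le I(x)$.

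**Notation 3.2.** An **observation map** is a bounded linear map $L\colon X\to\mathbb R^k$, for some $k\in\mathbb N$. For symmetric $\mu\in\mathcal P(X)$, set
$$
f_L(y):=\int_Xe^{-|Lx-y|^2/2}\,\mu(\mathrm dx),\qquad I_L(h):=-\log\frac{f_L(Lh)}{f_L(0)},\qquad I_\mu(h):=\sup_LI_L(h).
$$
We write $I_{\mu,L}$ when the measure needs to be shown.

Thus $f_L$ is proportional to the density of $Lu+Z$, where $u\sim\mu$ and $Z\sim N(0,\mathrm{Id})$ are independent. Each $I_L$ is continuous, vanishes at $0$, and depends on $L$ only through $x\mapsto|Lx|$. In particular, $I_\mu$ is lower semicontinuous.

**Definition 3.3.** Let $C$ be a random positive semi-definite $n\times n$ matrix. For a $k\times n$ matrix $L$, put
$$
\mathbb E_L[F(C)]:=\frac{\mathbb E\bigl[F(C)\det(\mathrm{Id}+LCL^{\mathsf T})^{-1/2}\bigr]}{\mathbb E\bigl[\det(\mathrm{Id}+LCL^{\mathsf T})^{-1/2}\bigr]} .
$$
We call $C$ **conditionally associated** if $\mathbb E_L[FG]\ge\mathbb E_L[F]\,\mathbb E_L[G]$ for every $L$ and all bounded continuous increasing functions $F,G$.

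Let $\mathcal A(\mathbb R^n)$ be the weak closure of the set of mixtures $\mathbb E[N(0,C)]$ with $C$ conditionally associated. A measure $\mu\in\mathcal P(X)$ is an **associated Gaussian mixture**, written $\mu\in\mathcal A(X)$, if $L_\#\mu\in\mathcal A(\mathbb R^k)$ for every observation map $L\colon X\to\mathbb R^k$.

The operator $\mathbb E_L$ is conditional expectation given the observation $Lu+Z=0$. If $C$ is conditionally associated, then so is $MCM^{\mathsf T}$ for every matrix $M$, so the two definitions agree when $X=\mathbb R^n$. Every member of $\mathcal A(X)$ is symmetric.

## 4 OM functionals for associated Gaussian mixtures; modes, equicoercivity and Γ-convergence

We begin with the scope of the class. A probability measure on $[0,\infty)^m$ is *log-supermodular* if it has a density $p$, with respect to a product of σ-finite measures, such that $p(s\vee s')p(s\wedge s')\ge p(s)p(s')$ for all $s,s'$. Product measures are log-supermodular.

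**Proposition 4.1.** *Associated Gaussian mixtures are preserved by bounded linear maps and by weak limits. They include the following measures.*

*(a) **Random series.** The law of any almost surely convergent series $\sum_k\sqrt{s_k}\,G_k$. Here the $G_k$ are independent centred Gaussian elements of $X$, the sequence $(s_k)$ is independent of $(G_k)$, and each $(s_1,\dots,s_m)$ has a log-supermodular law.*

*(b) **Measures of type G.** Any $\mu\in\mathcal P(X)$ with characteristic functional*
$$
\widehat\mu(\ell)=\exp\Bigl(-\tfrac12\Sigma(\ell)-\int_X\bigl(1-e^{-\ell(a)^2/2}\bigr)\,\Lambda(\mathrm da)\Bigr),\qquad\ell\in X^*, \tag{4.1}
$$
*where $\Sigma$ is a non-negative quadratic form and $\Lambda$ is a σ-finite measure with $\int\min\{1,\ell(a)^2\}\,\Lambda(\mathrm da)<\infty$ for all $\ell$. Every symmetric $\alpha$-stable measure, $0<\alpha\le2$, is of this form.*

*(c) **Markov random fields.** Any probability measure on a finite-dimensional subspace of $X$ with density proportional to $\prod_{j=1}^mg_j(|D_jx|^2)$. Here the $D_j$ are linear maps into Euclidean spaces, and $g_j(t)=\int e^{-st/2}\,\nu_j(\mathrm ds)$ for probability measures $\nu_j$ on $[0,\infty)$.*

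**Proof.** See Appendix B.1. ∎

Part (a) covers $\sum_k\xi_ka_k$ for arbitrary vectors $a_k\in X$ and independent Gaussian scale mixtures $\xi_k$. Admissible coefficients include Student and symmetric stable variables, and those with density proportional to $e^{-|t|^p}$, $0<p\le2$ (Eskenazis et al., 2018). The term "type G" follows Rosiński (1991). Part (c), with $g_j(t)=e^{-\sqrt t}$ or $g_j(t)=(1+t)^{-\beta}$, covers total variation and Cauchy difference priors on any grid.

### 4.1 Existence of the OM functional

**Lemma 4.2.** *Let $\mu\in\mathcal A(X)$ and let $L$ be an observation map.*

*(a) For $x,y\in X$ and $t\in\mathbb R$,*
$$
I_L(x+y)+I_L(x-y)\le2I_L(x)+2I_L(y),\qquad I_L(tx)\le\max\{1,t^2\}\,I_L(x).
$$

*(b) Let $w=w_0\circ L'$, where $L'$ is an observation map and $w_0\ge0$ is even, bounded, continuous and log-concave. Then, for $h\in X$,*
$$
\int_Xw(x-h)\,e^{-|L(x-h)|^2/2}\,\mu(\mathrm dx)\le e^{-I_L(h)}\int_Xw(x)\,e^{-|Lx|^2/2}\,\mu(\mathrm dx). \tag{4.2}
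$$

**Proof.** After pushing forward by $(L,L')$, we may assume that $X=\mathbb R^n$. The claims involve only integrals of bounded continuous functions, so they pass to weak limits. We may therefore assume that $\mu=\mathbb E[N(0,C)]$ with $C$ conditionally associated.

Fix a value of $C$, and let $Y\sim N(0,C)$ and $Z\sim N(0,\mathrm{Id})$ be independent. Evaluating the density of $LY+Z$ at $Lh$ gives
$$
\int e^{-|L(x-h)|^2/2}\,N(0,C)(\mathrm dx)=\det(\mathrm{Id}+LCL^{\mathsf T})^{-1/2}\,e_h(C), \tag{4.3}
$$
where
$$
e_h(C):=\exp\bigl(-\tfrac12\langle Lh,(\mathrm{Id}+LCL^{\mathsf T})^{-1}Lh\rangle\bigr).
$$
Hence $e^{-I_L(h)}=\mathbb E_L[e_h]$. The function $e_h$ is bounded, continuous and increasing in $C$.

(a) We have $e_{x+y}\,e_{x-y}=e_x^2\,e_y^2$. The Cauchy–Schwarz inequality and association give
$$
\mathbb E_L[e_{x+y}]\,\mathbb E_L[e_{x-y}]\ge\mathbb E_L[e_xe_y]^2\ge\mathbb E_L[e_x]^2\,\mathbb E_L[e_y]^2 .
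$$
For the second inequality, note that $e_{tx}=e_x^{t^2}$. Use $e_x\le1$ when $|t|\le1$, and Jensen's inequality when $|t|>1$.

(b) After normalisation, the measure $e^{-|L(x-h)|^2/2}N(0,C)(\mathrm dx)$ is the law of $Y$ given $LY+Z=Lh$. This law is Gaussian, is centred when $h=0$, and has covariance
$$
\widehat C=C-CL^{\mathsf T}(\mathrm{Id}+LCL^{\mathsf T})^{-1}LC,
$$
which does not depend on $h$. The map $C\mapsto\widehat C$ is continuous and equals $(C^{-1}+L^{\mathsf T}L)^{-1}$ for invertible $C$. It is therefore increasing.

Put $W(C):=\int w\,\mathrm dN(0,\widehat C)$. This function is bounded and continuous. By Anderson's inequality (Theorem A.1), it is decreasing, and the integral of $w(\cdot-h)$ against the conditional law is at most $W(C)$. By (4.3) and association, the left-hand side of (4.2) is thus at most
$$
f_L(0)\,\mathbb E_L[e_hW]\le f_L(0)\,\mathbb E_L[e_h]\,\mathbb E_L[W].
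$$
The last expression is the right-hand side of (4.2). ∎

**Theorem 4.3 (OM functional of an associated Gaussian mixture).** *Let $\mu\in\mathcal A(X)$.*

*(a) For all $h\in X$, $r>0$ and observation maps $L$, we have $\mu(B_r(0))>0$ and*
$$
e^{-I_\mu(h)}\le\frac{\mu(B_r(h))}{\mu(B_r(0))}\le\exp\bigl(\tfrac12r^2\|L\|^2-I_L(h)\bigr). \tag{4.4}
$$
*The ratio converges to $e^{-I_\mu(h)}$ as $r\searrow0$, and $I_\mu$ is an extended OM functional for $\mu$.*

*(b) Formula (1.1) holds. Moreover, $e^{-I_\mu(h)}$ is the largest $c\ge0$ such that*
$$
\mu_h+\mu_{-h}\ge2c\,\mu\quad\text{as measures}. \tag{4.5}
$$

*(c) If $|Lx|\le|L'x|$ for all $x$, then $I_L\le I_{L'}$. If a linear subspace $Y\subseteq X^*$ separates the points of $X$, then $I_\mu$ is the supremum of $I_L$ over those $L$ whose components lie in $Y$.*

*(d) The inequalities of Lemma 4.2(a) hold for $I_\mu$. In particular, $\{I_\mu<\infty\}$ is a linear subspace.*

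**Proof.** **Step 1: monotonicity.** If $|L\cdot|\le|L'\cdot|$, then $|L'x|^2-|Lx|^2=|L''x|^2$ for some observation map $L''$. Taking $w=e^{-|L''\cdot|^2/2}$ in (4.2) gives $I_L\le I_{L'}$. In particular, every $I_L$ is non-negative. Since $I_{(L,L')}$ dominates both $I_L$ and $I_{L'}$ for any two observation maps, we may take suprema in Lemma 4.2(a). This proves (d).

**Step 2: the upper bound.** Choose $\ell_j\in X^*$ with $\|x\|=\sup_j|\ell_j(x)|$ for all $x$. The functions
$$
w_n(x):=\exp\Bigl(-n\sum_{j\le n}(|\ell_j(x)|-r)_+\Bigr)
$$
are admissible in (4.2) and decrease to the indicator of $\{\|x\|\le r\}$. So (4.2) holds for indicators of closed balls centred at $0$ and, by taking increasing unions, for $w=\mathbf 1_{B_r(0)}$. On this ball, $e^{-r^2\|L\|^2/2}\le e^{-|Lx|^2/2}\le1$. Hence
$$
\mu(B_r(h))\le e^{r^2\|L\|^2/2-I_L(h)}\,\mu(B_r(0)).
$$
Taking $L=0$ and using separability shows that $\mu(B_r(0))>0$.

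**Step 3: the lower bound.** Let $Y$ be as in (c), and let $I^Y$ be the restricted supremum. Fix $h$ and put $c:=e^{-I^Y(h)}$. Let $L\colon X\to\mathbb R^k$ be surjective with components in $Y$, and let $t>0$. Lemma 4.2(a) and the arithmetic–geometric mean inequality give, for every $y\in\mathbb R^k$,
$$
f_{tL}(y+tLh)+f_{tL}(y-tLh)\ge2e^{-I_{tL}(h)}f_{tL}(y)\ge2c\,f_{tL}(y).
$$
Thus the law $\nu$ of $Lu+Z/t$ satisfies $\nu_{Lh}+\nu_{-Lh}\ge2c\,\nu$. This inequality is preserved under weak limits, so letting $t\to\infty$ proves it for $\nu=L_\#\mu$.

It follows that (4.5) holds on all sets $L^{-1}(B)$ with $L$ as above and $B$ Borel. These sets form an algebra. The algebra generates the Borel σ-algebra of $X$, because $Y$ contains a countable separating family and $X$ is Polish. The monotone class theorem now gives (4.5) on all Borel sets.

**Step 4: the bounds agree.** Let $c^*$ be the largest constant in (4.5). For symmetric $A$ we have $\mu_h(A)=\mu_{-h}(A)=\mu(A+h)$. Steps 2 and 3 therefore give
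$$
\begin{aligned}
e^{-I^Y(h)}\le c^*\le\inf_{A=-A}\frac{\mu(A+h)}{\mu(A)}
&\le\liminf_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(0))}\\
&\le\limsup_{r\searrow0}\frac{\mu(B_r(h))}{\mu(B_r(0))}\le e^{-I_\mu(h)}\le e^{-I^Y(h)} .
\end{aligned}
$$
All these quantities are equal, which proves (a), (b) and (c). ∎

When $\mu_{\pm h}\ll\mu$, part (b) says that $e^{-I_\mu(h)}$ is the essential infimum of $\frac12(\mathrm d\mu_h/\mathrm d\mu+\mathrm d\mu_{-h}/\mathrm d\mu)$. The continuity approach of Helin and Burger (2015) evaluates a shift density at a point, and so needs a continuous representative. An essential infimum needs none. Part (b) also shows that $I_\mu(h)=\infty$ whenever $\mu_h\perp\mu$.

**Corollary 4.4 (Linear images).** *Let $\mu\in\mathcal A(X)$ and let $T\colon X\to X'$ be a bounded linear map into a separable Banach space. Then $I_{T_\#\mu}(Th)\le I_\mu(h)$, with equality if $T$ is injective, and $I_{T_\#\mu}=\infty$ outside $T(X)$.*

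**Proof.** The inequality follows from $I_{T_\#\mu,L}(Th)=I_{\mu,LT}(h)$. If $T$ is injective, apply Theorem 4.3(c) with $Y=\{\ell\circ T:\ell\in(X')^*\}$. Finally, let $A\subseteq X$ be symmetric and σ-compact with $\mu(A)=1$. For $h\notin T(X)$, the set $T(A)+h$ is disjoint from $T(A)$, so (1.1) gives $I_{T_\#\mu}(h)=\infty$. ∎

In particular, the OM functional does not change when $X$ is continuously embedded in a larger space. The next result recovers the formal negative log-density when independent coordinates are available.

**Corollary 4.5 (Independent coefficients).** *Let $\mu$ be the law of an almost surely convergent series $\sum_k\xi_ka_k$, where the $\xi_k$ are i.i.d. Gaussian scale mixtures with bounded density $\rho$. Put $\mathfrak q:=\log(\rho(0)/\rho)$. Then*
$$
I_\mu\Bigl(\sum_{k\le n}c_ka_k\Bigr)\le\sum_{k\le n}\mathfrak q(c_k).
$$
*If there is a separating family $(\ell_k)\subset X^*$ with $\ell_j(a_k)=\delta_{jk}$, then $I_\mu(h)=\sum_k\mathfrak q(\ell_k(h))$ for all $h\in X$.*

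**Proof.** The density $\rho$ is continuous and positive, so the law of $(\xi_1,\dots,\xi_n)$ has OM functional $\sum_{k\le n}\mathfrak q(c_k)$. Inequality (4.5) is preserved by linear maps and by convolution with any probability measure. This gives the first claim.

For the second, use Theorem 4.3(c) with $Y=\operatorname{span}\{\ell_k\}$. It suffices to consider $L=t(\ell_1,\dots,\ell_n)$, and then $I_L(h)$ increases to $\sum_{k\le n}\mathfrak q(\ell_k(h))$ as $t\to\infty$. ∎

As a by-product, Conjecture 4.12 of Ayanbayev et al. (2022b) holds whenever the reference density is a Gaussian scale mixture.

**Example 4.6 (Association cannot be omitted).** Let $X=c_0$ and $\sigma_k=2^{-k^2}$. Let $\gamma_1$ have independent centred Gaussian coordinates, with standard deviation $2\sigma_k$ for odd $k$ and $\sigma_k$ for even $k$. Define $\gamma_2$ with the parities exchanged.

Put $r_n=(\sigma_n\sigma_{n+1})^{1/2}$. Then $r_n/\sigma_k\le2^{-n}$ for $k\le n$, and $r_n/\sigma_k\ge2^{k-1}$ for $k>n$. Since ball masses are products, $\gamma_1(B_{r_n}(0))/\gamma_2(B_{r_n}(0))$ tends to $\frac12$ along odd $n$ and to $1$ along even $n$.

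Let $\mu=\frac12(\gamma_1+\gamma_2)$ and $h=(1,0,0,\dots)$. The ratio $\mu(B_r(h))/\mu(B_r(0))$ then has the two distinct limit points $\frac13(e^{-1/2}+2e^{-2})$ and $\frac12(e^{-1/2}+e^{-2})$. So Theorem 4.3 can fail for a mixture of just two centred Gaussian measures.

### 4.2 MAP estimators, equicoercivity and Γ-convergence

For $\mu\in\mathcal A(X)$, put
$$
J_{\mu,r}(x):=-\log\frac{\mu(B_r(x))}{\mu(B_r(0))}\quad(r>0),\qquad J_{\mu,0}:=I_\mu .
$$
By (4.4), for all $r\ge0$ and all $L$,
$$
I_L-\tfrac12r^2\|L\|^2\le J_{\mu,r}\le I_\mu . \tag{4.6}
$$
The following lemma provides all the compactness that we need.

**Lemma 4.7.** *Let $\mathcal M\subseteq\mathcal A(X)$ be tight and let $t\ge0$. There are a compact set $K\subset X$ and a constant $M$ such that, for all $\mu\in\mathcal M$ and $r\ge0$,*
$$
J_{\mu,r}(x)\le t\implies\operatorname{dist}(x,K)\le Mr .
$$

**Proof.** Choose $\varepsilon\in(0,1)$ and $M>1$ such that $e\,(\varepsilon+e^{-(M-1)^2/2})/(1-\varepsilon)<e^{-t}$. Choose a compact symmetric convex set $K_0$ with $\mu(K_0)\ge1-\varepsilon$ for all $\mu\in\mathcal M$, and set $K:=MK_0$.

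Suppose that $\operatorname{dist}(x,K)>Mr$. Then $x/M$ lies outside the closed symmetric convex set $K_0+\{\|z\|\le r\}$. By the Hahn–Banach theorem, some $\ell\in X^*$ satisfies $|\ell|\le1$ on that set and $\ell(x)>M$. Hence
$$
r\|\ell\|\le1,\qquad f_\ell(0)\ge(1-\varepsilon)e^{-1/2},\qquad f_\ell(\ell(x))\le\varepsilon+e^{-(M-1)^2/2}.
$$
Now (4.6) with $L=\ell$ gives $J_{\mu,r}(x)>t$. ∎

**Theorem 4.8 (Existence and characterisation of MAP estimators).** *Let $\mu\in\mathcal A(X)$ and let $\Phi\colon X\to\mathbb R$ be continuous. Assume one of the following:*

*(i) $\Phi$ is bounded below;*

*(ii) $\int e^{\eta\|x\|^q}\mu(\mathrm dx)<\infty$ for some $q\in(0,2]$ and $\eta>0$, and $\Phi+\varepsilon\|\cdot\|^q$ is bounded below for every $\varepsilon>0$.*

*Let $\mu^\Phi\propto e^{-\Phi}\mu$. Then $\Phi+I_\mu$ is an extended OM functional for $\mu^\Phi$ and attains its minimum. Its minimisers, the strong modes of $\mu^\Phi$ and the weak modes of $\mu^\Phi$ coincide.*

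*If $r_n\searrow0$ and $\mu^\Phi(B_{r_n}(x_n))/\sup_z\mu^\Phi(B_{r_n}(z))\to1$, then $(x_n)$ is precompact and each of its limit points is a strong mode.*

**Proof.** Put $F:=\Phi+I_\mu$ and
$$
F_r(x):=-\log\Bigl(\frac1{\mu(B_r(0))}\int_{B_r(x)}e^{-\Phi}\,\mathrm d\mu\Bigr),\qquad m_r:=\inf_XF_r>-\infty .
$$

**Step 1: convergence of $F_r$.** We have
$$
J_{\mu,r}(x)+\inf_{B_r(x)}\Phi\le F_r(x)\le J_{\mu,r}(x)+\sup_{B_r(x)}\Phi .
$$
By Theorem 4.3, $F_r\to F$ pointwise, so $F$ is an extended OM functional for $\mu^\Phi$. By (4.6) and the continuity of each $I_L$,
$$
x_n\to x,\ r_n\to0\implies\liminf_nF_{r_n}(x_n)\ge F(x). \tag{4.7}
$$

**Step 2: compactness.** Let $g(\tau):=-\inf_{\|z\|\le\tau}\Phi(z)$, which is finite. Given $x$ with $\|x\|=2\tau$, choose $\ell$ of norm one with $\ell(x)=2\tau$. For $r\le1$, inequality (4.6) gives
$$
e^{-F_r(x)}\le e^{g(2\tau+1)+1/2}\;\frac{\mu(\|\cdot\|>\tau)+e^{-\tau^2/2}}{\int e^{-\|z\|^2/2}\,\mu(\mathrm dz)} .
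$$
Under either (i) or (ii), the right-hand side tends to $0$ as $\tau\to\infty$.

Now suppose that $r_n\to0$ and that $F_{r_n}(x_n)$ is bounded above. Then $(x_n)$ is bounded, and so $J_{\mu,r_n}(x_n)$ is bounded above. By Lemma 4.7, $(x_n)$ is precompact.

**Step 3: identification of the modes.** Pointwise convergence gives $\limsup_{r\searrow0}m_r\le\inf F\le\Phi(0)$. Let $r_n\to0$, and take any $x_n$ with $F_{r_n}(x_n)-m_{r_n}\to0$. By Step 2, every subsequence of $(x_n)$ has a further subsequence converging to some $x$. Along it, (4.7) gives $F(x)\le\liminf m_{r_n}\le\inf F$. Thus $x$ minimises $F$, and $m_r\to\min F$ as $r\searrow0$.

A point $x$ is a strong mode exactly when $F_r(x)-m_r\to0$, that is, when $F(x)=\min F$. Strong modes are weak modes. Conversely, comparing a weak mode $x$ with a minimiser $x^*$ gives $F(x)\le F(x^*)$. ∎

**Theorem 4.9 (Equicoercivity and Γ-convergence).** *Let $\mu^{(n)}\in\mathcal A(X)$ converge weakly to $\mu$.*

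*(a) The functionals $I_{\mu^{(n)}}$ are equicoercive, and $\liminf_nI_{\mu^{(n)}}(x_n)\ge I_\mu(x)$ whenever $x_n\to x$.*

*(b) They Γ-converge to $I_\mu$ in each of the following cases:*

- *$\mu^{(n)}=(T_n)_\#\nu$ and $\mu=T_\#\nu$, where $\nu\in\mathcal A(X_0)$, the operators $T_n,T\colon X_0\to X$ are bounded, $T$ is injective, and $T_n\to T$ strongly;*
- *$I_\mu=\infty$ on $X\setminus\{0\}$.*

*(c) Suppose that they Γ-converge to $I_\mu$. Let $\Phi^{(n)}$ be continuous potentials that are uniformly bounded below and converge to $\Phi$ uniformly on compact sets. Then every sequence of MAP estimators of the posteriors proportional to $e^{-\Phi^{(n)}}\mu^{(n)}$ is precompact, and its limit points are MAP estimators of $\mu^\Phi$.*

**Proof.** (a) The sequence is tight by Prokhorov's theorem, so equicoercivity is Lemma 4.7 with $r=0$. For fixed $L$, weak convergence gives $I_{\mu^{(n)},L}(x_n)\to I_{\mu,L}(x)$. Take the supremum over $L$.

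(b) Only points with $I_\mu(x)<\infty$ need a recovery sequence. In the first case, Corollary 4.4 gives $x=Ty$ for some $y$, and $I_{\mu^{(n)}}(T_ny)\le I_\nu(y)=I_\mu(x)$. In the second case, take $x_n=0$.

(c) By Theorem 4.8, the MAP estimators $x_n$ minimise $\Phi^{(n)}+I_{\mu^{(n)}}$. Comparison with $0$ bounds $I_{\mu^{(n)}}(x_n)$, so $(x_n)$ is precompact by (a). Let $x$ be a limit point. For any $z$ with recovery sequence $(z_n)$, along the relevant subsequence,
$$
(\Phi+I_\mu)(x)\le\liminf_n(\Phi^{(n)}+I_{\mu^{(n)}})(x_n)\le\limsup_n(\Phi^{(n)}+I_{\mu^{(n)}})(z_n)\le(\Phi+I_\mu)(z).
$$
Apply Theorem 4.8 again. ∎

Taking $T=\mathrm{Id}$ and finite-rank $T_n$ shows that MAP estimation commutes with every consistent linear discretisation of the prior. Example 4.14 shows that weak convergence alone does not imply Γ-convergence to $I_\mu$.

### 4.3 Application to Lévy-driven measures

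**Theorem 4.10.** *Let $\mu$ be of the form (4.1). Suppose that $I_\mu(a)=\infty$ for $\Lambda$-almost every $a$, which holds, for example, if $\mu_a\perp\mu$ for $\Lambda$-almost every $a$. Then*
$$
I_\mu(h)=\sup_{\ell\in X^*}\bigl(\ell(h)-\tfrac12\Sigma(\ell)\bigr),\qquad h\in X. \tag{4.8}
$$

**Proof.** See Appendix B.2. ∎

We apply this to fields $u=\int_Da(z)\,W(\mathrm dz)$ driven by a Lévy white noise $W$. Let $D$ be a bounded open subset of $\mathbb R^d$ or the torus $\mathbb T^d$. Let the kernel $a\colon D\to X$ be bounded and continuous, and assume that every $\varphi\in C_c(D)$ is a uniform limit of functions $\ell\circ a$ with $\ell\in X^*$. Let the noise have exponent
$$
\psi(t)=\tfrac12\sigma^2t^2+\int_{(0,\infty)}\bigl(1-e^{-s^2t^2/2}\bigr)\,\lambda(\mathrm ds),\qquad\int\min\{1,s^2\}\,\lambda(\mathrm ds)<\infty .
$$
This includes symmetric stable, Laplace and normal inverse Gaussian noises.

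**Corollary 4.11 (Jumps do not affect the OM functional).** *Let $\mu\in\mathcal P(X)$ satisfy $\widehat\mu(\ell)=\exp\bigl(-\int_D\psi(\ell(a(z)))\,\mathrm dz\bigr)$. If $\sigma>0$, then*
$$
I_\mu(h)=\begin{cases}\dfrac{\|g\|_{L^2(D)}^2}{2\sigma^2}&\text{if }h=\int_Dg(z)a(z)\,\mathrm dz\text{ with }g\in L^2(D),\\[1ex]\infty&\text{otherwise.}\end{cases}
$$
*If $\sigma=0$, then $I_\mu=\infty$ on $X\setminus\{0\}$, and $0$ is the only MAP estimator for every potential allowed in Theorem 4.8.*

**Proof.** The measure has the form (4.1), where $\Sigma(\ell)=\sigma^2\|\ell\circ a\|_{L^2}^2$ and $\Lambda$ is the image of $\lambda(\mathrm ds)\,\mathrm dz$ under $(s,z)\mapsto sa(z)$.

Fix $z\in D$. Choose $\varphi_n\in C_c(D)$ with $0\le\varphi_n\le1$, $\varphi_n(z)=1$ and supports shrinking to $z$. Choose $\ell_n$ with $\|\ell_n\circ a-\varphi_n\|_\infty\le1/n$. By bounded convergence, $\widehat\mu(t\ell_n)\to1$ for every $t$, so $\ell_n\to0$ in $\mu$-probability. On the other hand, $\ell_n(a(z))\to1$. Therefore
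$$
I_\mu(sa(z))\ge\lim_nI_{t\ell_n}(sa(z))=\tfrac12s^2t^2\qquad\text{for all }t,
$$
and Theorem 4.10 applies.

By homogeneity, the supremum in (4.8) is finite only if $|\ell(h)|\le\mathrm{const}\cdot\sigma\|\ell\circ a\|_{L^2}$ for all $\ell$. If $\sigma=0$, this forces $h=0$. If $\sigma>0$, the formula follows from the Riesz representation theorem, because the functions $\ell\circ a$ are dense in $L^2(D)$. ∎

**Example 4.12.** The kernel $a(z)=\mathbf 1_{(z_1,1)\times\dots\times(z_d,1)}$ in $X=L^p((0,1)^d)$, $1\le p<\infty$, gives Lévy processes and sheets. The Green's function of $(\mathrm{Id}-\Delta)^\beta$ in $X=L^2(\mathbb T^d)$, $\beta>d/4$, gives Matérn-type fields. In these two cases the functions $\ell\circ a$ include $C_c^\infty((0,1)^d)$ and the trigonometric polynomials respectively, so the corollary applies.

In particular, the Cauchy process prior has MAP estimator $0$ whatever the data. Its random walk approximations belong to $\mathcal A(X)$ and converge weakly to it. By Theorem 4.9, for any fixed continuous potential that is bounded below, their MAP estimators converge to $0$ as the mesh is refined.

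### 4.4 Application to redundant Laplace series

Let the $\xi_k$ be i.i.d. with density $\frac12e^{-|t|}$, and let $\mu$ be the law of an almost surely convergent series $u=\sum_k\xi_ka_k$ in $X$. By Theorem A.4, $\sum_k(\xi_k+c_k)a_k$ also converges almost surely for each $c\in\ell^2$. Hence $Sc:=\sum_kc_ka_k$ is defined on $\ell^2$, and $S$ is bounded by the Banach–Steinhaus theorem.

Equip $H:=S(\ell^2)$ with the Hilbert norm $\|h\|_H:=\min\{\|c\|_{\ell^2}:Sc=h\}$, and set $\|h\|_H:=\infty$ outside $H$. Let $\Pi$ be the orthogonal projection of $\ell^2$ onto $\ker S$, and let $(\delta_k)$ be the standard basis of $\ell^2$. Define the **redundancy** of the dictionary by
$$
\kappa:=\inf_k\|\Pi\delta_k\|_{\ell^2}^2 .
$$

A union of two orthonormal bases of a Hilbert space continuously embedded in $X$ has $\kappa=\frac12$. A union of two Riesz bases has $\kappa>0$, since each element of one basis has an expansion in the other with uniformly bounded $\ell^2$ norm. This covers the sum of two independent Besov-1 fields of equal smoothness, built on different and sufficiently regular wavelet bases.

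If $(a_k)$ is a Schauder basis, Corollary 4.5 gives $I_\mu(Sc)=\|c\|_{\ell^1}$. Redundancy changes both the domain and the regularity of the functional.

**Theorem 4.13.** *If $\kappa>0$, then*
$$
\frac{\|h\|_H}{\sqrt2}-1\le I_\mu(h)\le\frac{\|h\|_H^2}{2\kappa}\qquad\text{for all }h\in X. \tag{4.9}
$$
*Thus $I_\mu$ is finite exactly on $H$. It is convex and Fréchet differentiable on $H$, with $\kappa^{-1}$-Lipschitz gradient.*

**Proof.** See Appendix B.3. ∎

The upper bound is sharp. For $u=\xi_1+\xi_2$ in $\mathbb R$, we have $\kappa=\frac12$, $\|h\|_H^2=h^2/2$ and $I_\mu(h)=|h|-\log(1+|h|)\sim h^2/2$ as $h\to0$.

The thresholding behaviour of $\ell^1$ penalties disappears. For differentiable $\Phi$, the point $0$ can be a MAP estimator only if $\Phi'(0)$ vanishes on $H$. For a Schauder basis and convex $\Phi$, it is one as soon as $\sup_k|\Phi'(0)a_k|\le1$.

**Example 4.14 (Truncation gives a different limit).** Let $(a_k)$ enumerate the union of the Haar basis and the sine basis of $L^2(0,1)$, and let $X=H^{-1}(0,1)$. The series converges because $\sum_k\|a_k\|_X^2<\infty$. The law $\mu^{(n)}$ of the $n$th partial sum converges weakly to $\mu$.

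No non-zero step function is a sine polynomial, so every finite subfamily of $(a_k)$ is linearly independent. By Corollary 4.4, $I_{\mu^{(n)}}(\sum_{k\le n}c_ka_k)=\sum_{k\le n}|c_k|$, and $I_{\mu^{(n)}}=\infty$ outside $\operatorname{span}\{a_1,\dots,a_n\}$. These functionals Γ-converge to the synthesis norm
$$
N(h):=\min\{\|c\|_{\ell^1}:Sc=h\}.
$$
Indeed, $N\le I_{\mu^{(n)}}$, and $N$ is lower semicontinuous by weak compactness in $\ell^2$ and Fatou's lemma. Truncating a minimising $c$ gives a recovery sequence.

The functional $N$ is homogeneous of degree one, whereas $I_\mu(h)\le\|h\|_H^2$. So $N\ne I_\mu$. The usual $\ell^1$ synthesis penalty is the limit of the OM functionals of the truncated priors, but it is not the OM functional of their limit.

## 5 Closing remarks

Independent coordinates are not needed for a theory of OM functionals. Positive association of a random covariance is enough to give existence in every norm, a metric-free formula, strong MAP estimators and stability under linear discretisation. The applications show that the resulting functional must be computed from the prior itself, since a formal log-density or a truncation can suggest the wrong answer.

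Our results do not cover asymmetric priors, or priors that are not Gaussian mixtures, such as Besov-$p$ measures with $p>2$. Two questions remain within the class. For which dictionaries do the OM functionals of the truncated series Γ-converge to $I_\mu$? And for a stable measure, can the space $\{I_\mu<\infty\}$ be described directly in terms of the spectral measure?

## A Classical results

**Theorem A.1 (Anderson, 1955).** *Let $w\colon\mathbb R^n\to[0,\infty)$ be even, bounded and log-concave. For all $b\in\mathbb R^n$ and $0\le C\le C'$,*
$$
\int w\,\mathrm dN(b,C')\le\int w\,\mathrm dN(0,C).
$$

**Theorem A.2 (Fortuin et al., 1971; Karlin and Rinott, 1980).** *Under a log-supermodular probability measure on $[0,\infty)^m$, any two bounded Borel functions that are both coordinatewise increasing, or both decreasing, have non-negative covariance.*

**Theorem A.3 (Mecke formula; Last and Penrose, 2017, Theorem 4.1).** *Let $\Xi$ be a Poisson process with σ-finite intensity $\Lambda$. For measurable $G\ge0$,*
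$$
\mathbb E\sum_{a\in\Xi}G(a,\Xi)=\int\mathbb E[G(a,\Xi\cup\{a\})]\,\Lambda(\mathrm da),
$$
*where points are counted with multiplicity.*

**Theorem A.4 (Kakutani, 1948; Shepp, 1965; Laplace case).** *Let $P$ be the law of an i.i.d. sequence with density $\frac12e^{-|t|}$, and let $c\in\ell^2$. Then $P_{-c}$ is equivalent to $P$, and $\mathrm dP_{-c}/\mathrm dP=e^{-D_c}$, where*
$$
D_c(\xi):=\sum_k\bigl(|\xi_k+c_k|-|\xi_k|\bigr).
$$

The terms of $D_c$ are independent, are bounded by $|c_k|$, and have means in $[0,c_k^2/2]$. The series therefore converges in $L^2(P)$.

## B Technical supporting results

### B.1 Proof of Proposition 4.1

Closure under linear maps and weak limits follows directly from Definition 3.3.

Let $A_0$ be positive definite, let $A_1,\dots,A_m$ be positive semi-definite, and put $A(s):=A_0+\sum_js_jA_j$. Then
$$
\partial_i\partial_j\log\det A(s)=-\operatorname{tr}\bigl(A(s)^{-1}A_iA(s)^{-1}A_j\bigr)\le0 .
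$$
Hence multiplying a log-supermodular law by $\det A(s)^{-1/2}$ and normalising gives a log-supermodular law. By Theorem A.2,
$$
C_0+\sum_{j\le m}s_jC_j\ \text{ is conditionally associated} \tag{B.1}
$$
whenever all $C_j\ge0$ and $s$ has a log-supermodular law.

(a) The image of each partial sum under an observation map is a Gaussian mixture with covariance of the form (B.1). Pass to the weak limit.

(b) The measure $L_\#\mu$ has the form (4.1) on $\mathbb R^k$, with $\Lambda$ replaced by $L_\#\Lambda$. Restrict $L_\#\Lambda$ to $\{|b|>\varepsilon\}$, where it is finite, and approximate the restriction weakly by measures $\sum_{j\le m}\theta_j\delta_{b_j}$. By Lévy's continuity theorem, $L_\#\mu$ lies in the weak closure of the corresponding laws. Each of these is a Gaussian mixture with covariance $C_0+\sum_js_jb_jb_j^{\mathsf T}$, where the $s_j$ are independent Poisson variables with means $\theta_j$. So (B.1) applies.

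For $\alpha<2$, a symmetric $\alpha$-stable measure has characteristic functional $\exp(-\int|\ell(a)|^\alpha\,\nu(\mathrm da))$ for a finite measure $\nu$ on the unit sphere (Linde, 1986). The identity
$$
|y|^\alpha=c_\alpha\int_0^\infty\bigl(1-e^{-s^2y^2/2}\bigr)\,s^{-1-\alpha}\,\mathrm ds
$$
puts this in the form (4.1). For $\alpha=2$, take $\Lambda=0$.

(c) Identify the subspace with $\mathbb R^n$. By monotone convergence, it suffices to treat the density multiplied by $e^{-\varepsilon|x|^2/2}$, with $\varepsilon>0$. Put $K(s):=\varepsilon\,\mathrm{Id}+\sum_js_jD_j^{\mathsf T}D_j$. The measure is then the mixture of the laws $N(0,K(s)^{-1})$ with mixing law proportional to $\det K(s)^{-1/2}\prod_j\nu_j(\mathrm ds_j)$. Since
$$
\det K\cdot\det(\mathrm{Id}+LK^{-1}L^{\mathsf T})=\det(K+L^{\mathsf T}L),
$$
the reweighted mixing law is proportional to $\det(K(s)+L^{\mathsf T}L)^{-1/2}\prod_j\nu_j(\mathrm ds_j)$. This law is log-supermodular. As $K(s)^{-1}$ decreases in $s$, Theorem A.2 completes the proof. ∎

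### B.2 Proof of Theorem 4.10

Let $\Xi$ be a Poisson process with intensity $\Lambda$. For an observation map $L\colon X\to\mathbb R^k$, define a random matrix $C^L$ by
$$
\langle t,C^Lt\rangle:=\Sigma(\langle t,L\,\cdot\rangle)+\sum_{a\in\Xi}\langle t,La\rangle^2,\qquad t\in\mathbb R^k .
$$
The sum is almost surely finite. The Laplace functional of $\Xi$ and (4.1) show that $L_\#\mu=\mathbb E[N(0,C^L)]$.

Let $\mathbb E^L$ denote expectation reweighted by $\det(\mathrm{Id}+C^L)^{-1/2}/f_L(0)$. By (4.3) and the variational formula for the inverse of a quadratic form,
$$
e^{-I_L(h)}=\mathbb E^L\exp\Bigl(-\sup_{t\in\mathbb R^k}\bigl\{\langle t,Lh\rangle-\tfrac12|t|^2-\tfrac12\langle t,C^Lt\rangle\bigr\}\Bigr). \tag{B.2}
$$
The supremum in (B.2) is at most the right-hand side of (4.8). This proves the inequality "$\le$" in (4.8).

For the converse, fix $\ell\in X^*$ and $\tau>0$. Let $(\ell_j)$ separate the points of $X$, and put $L_n:=(\tau\ell,n\ell_1,\dots,n\ell_n)$. By Theorem 4.3(c), $I_{L_n}$ increases pointwise to $I_\mu$.

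Let $V:=\sum_{a\in\Xi}\ell(a)^2$, and let $\zeta$ be a standard normal variable independent of $u\sim\mu$. Adding a point $a$ to $\Xi$ adds $(La)(La)^{\mathsf T}$ to $C^L$, and (4.3) gives
$$
\mathbb E\det\bigl(\mathrm{Id}+C^L+(La)(La)^{\mathsf T}\bigr)^{-1/2}=\mathbb E\,e^{-|Lu+\zeta La|^2/2}=f_L(0)\,\mathbb E\,e^{-I_L(\zeta a)} .
$$
Since $\min\{1,V\}\le\sum_{a\in\Xi}\min\{1,\ell(a)^2\}$, Theorem A.3 yields
$$
\mathbb E^{L_n}\min\{1,V\}\le\int_X\min\{1,\ell(a)^2\}\;\mathbb E\,e^{-I_{L_n}(\zeta a)}\,\Lambda(\mathrm da).
$$
By the hypothesis and Theorem 4.3(d), $I_\mu(\zeta a)=\infty$ for $\Lambda$-almost every $a$ and all $\zeta\ne0$. The integral therefore tends to $0$ by dominated convergence. Thus $V\to0$ in probability under the reweighted laws.

Taking $t=0$ and $t=(\tau^{-1},0,\dots,0)$ in (B.2) gives
$$
e^{-I_{L_n}(h)}\le\mathbb E^{L_n}\min\Bigl\{1,\ \exp\bigl(-\ell(h)+\tfrac12\tau^{-2}+\tfrac12\Sigma(\ell)+\tfrac12V\bigr)\Bigr\}.
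$$
Letting $n\to\infty$ and then $\tau\to\infty$ shows that $I_\mu(h)\ge\ell(h)-\frac12\Sigma(\ell)$. ∎

### B.3 Proof of Theorem 4.13

**Step 1: reduction to a density bound.** Fix an observation map $L$. Let $P$ be the law of $\xi$, and define the probability measure
$$
P':=gP,\qquad g(\xi):=e^{-|Lu(\xi)|^2/2}/f_L(0),
$$
with expectation $\mathbb E'$. Since $g$ is even and bounded, $P'$ is symmetric, and its coordinate marginals have uniformly bounded densities $p_k$. Put $M:=\sup_k\|p_k\|_{L^\infty}<\infty$.

For $c\in\ell^2$, the series $D_c$ converges in $L^1(P')$. By symmetry,
$$
\mathbb E'D_c=\sum_k\mathbb E'\bigl(|c_k|-|\xi_k|\bigr)_+\le M\|c\|_{\ell^2}^2 . \tag{B.3}
$$
By Theorem A.4, $e^{-I_L(Sc)}=\int g(\xi-c)\,P(\mathrm d\xi)=\mathbb E'e^{-D_c}$. Jensen's inequality then gives
$$
I_L(Sc)\le M\|c\|_{\ell^2}^2 . \tag{B.4}
$$

**Step 2: redundancy bounds $M$.** Let $v\in\ker S$. Then $g(\xi+v)=g(\xi)$, so $P'_{-v}=gP_{-v}$. The relative entropy of $P'$ with respect to $P'_{-v}$ is therefore $\mathbb E'D_v$. By (B.3) and Pinsker's inequality,
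$$
|P'_{-v}(B)-P'(B)|\le(M/2)^{1/2}\,\|v\|_{\ell^2}\qquad\text{for every Borel set }B.
$$
Take $v=t\,\Pi\delta_k$ with $t>0$. Then $v_k=t\|\Pi\delta_k\|_{\ell^2}^2>0$ and $\|v\|_{\ell^2}\le v_k/\sqrt\kappa$. With $B=\{\xi_k\le y\}$, we obtain
$$
P'(y<\xi_k\le y+v_k)\le\Bigl(\frac M{2\kappa}\Bigr)^{1/2}v_k .
$$
As $y$, $t$ and $k$ are arbitrary, $M\le(M/2\kappa)^{1/2}$. Since $M$ is finite, $M\le1/(2\kappa)$. This bound does not depend on $L$, so (B.4) proves the upper bound in (4.9).

**Step 3: the lower bound.** Let $\ell\in X^*$ satisfy $\sum_k\ell(a_k)^2\le1$, and put $y:=\ell(h)$. A Laplace variable is a centred Gaussian whose variance is twice a standard exponential variable. Hence $\ell(u)$ is a Gaussian mixture with a random variance $V$ satisfying
$$
\mathbb E\,e^{V/4}=\prod_k\bigl(1-\tfrac12\ell(a_k)^2\bigr)^{-1}\le2 .
$$
The function $(1+V)^{-1/2}$ decreases in $V$, while $e^{-y^2/(2(1+V))}$ increases. By (4.3) and Chebyshev's association inequality,
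$$
e^{-I_\ell(h)}\le\mathbb E\,e^{-y^2/(2(1+V))}\le e^{-|y|/\sqrt2}\;\mathbb E\,e^{(1+V)/4}\le e^{1-|y|/\sqrt2}.
$$
The middle step uses $\frac{y^2}{2(1+V)}+\frac{1+V}4\ge\frac{|y|}{\sqrt2}$. By Hilbert space duality, the supremum of $\ell(h)$ over all such $\ell$ is $\|h\|_H$, including when this is infinite. This proves the lower bound in (4.9).

**Step 4: regularity.** By Prékopa's theorem, $f_L$ is log-concave for each partial sum of the series, and hence for $u$. So each $I_L$ is convex, and so is $I_\mu$. For $x,y\in H$, Theorem 4.3(d) and (4.9) give
$$
0\le I_\mu(x+y)+I_\mu(x-y)-2I_\mu(x)\le2I_\mu(y)\le\kappa^{-1}\|y\|_H^2 .
$$
By (4.9), $I_\mu$ is bounded on bounded subsets of $H$ and is therefore continuous there. A continuous convex function on a Hilbert space with this bound on its second differences is Fréchet differentiable with $\kappa^{-1}$-Lipschitz gradient. ∎
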